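\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem*{teorintro}{Theorem \ref{main}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\a{\alpha}
\def\B{\mathcal B}
\def\Lap{\mathcal L}

\begin{document}

\title[A short proof for monomial summability]{A short proof of the Borel-Laplace characterization of monomial summability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Carrillo and Mozo-Fern\'andez that $k$-summability in a monomial is equivalent to Borel summability with any weight $(s,1-s)$, $0<s<1$. The proof uses only the homogeneity of the monomial, so it also applies to quasi-homogeneous polynomials in any number of variables.
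\end{abstract}

\maketitle

\section{Introduction}

Summability in a monomial is defined through asymptotic estimates. It was introduced by Canalis-Durand, Mozo-Fern\'andez and Sch\"afke \cite{CMS} for the study of doubly singular differential equations. Weighted Borel and Laplace integrals in several variables had appeared earlier, in \cite{BalserMozo} and \cite{Balser05}. Carrillo and Mozo-Fern\'andez \cite{CM} (see also \cite{Thesis}) proved that the two approaches lead to the same sums, and Carrillo \cite{Carrillo} extended their analysis to any number of variables and to weights that may vanish. Our purpose is to give a simpler proof of the main result of \cite{CM}, whose terms are defined in Sections \ref{summability} and \ref{methods}:

\begin{teorintro}
For a series $\hat f$ that is $1/k$-Gevrey in $x_1^px_2^q$ and a direction $d$, the following are equivalent:
\begin{enumerate}
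\item $\hat f$ is $k$-summable in $x_1^px_2^q$ in direction $d$;
\item $\hat f$ is $k$-$(s,1-s)$-Borel summable in direction $d$ for some $s\in(0,1)$;
\item $\hat f$ is $k$-$(s,1-s)$-Borel summable in direction $d$ for every $s\in(0,1)$.
\end{enumerate}
When they hold, every Borel sum equals the $k$-sum.
\end{teorintro}

The proof in \cite{CM} first builds a calculus for the weighted transforms. Its central estimate \cite[Prop.~3.2]{CM} bounds the Borel transform, at a point $\xi$, of the remainder of order $N$, and the radius of the Hankel path is chosen in two ways. For $\xi$ in a bounded region it is $N/k$, and Stirling's formula is applied. Elsewhere it is comparable to the weighted size $\rho(\xi)$ of the point; the bound is then split into two factors, and each is minimized by an argument of Sanz \cite{Sanz}. The convergence of the formal Borel transform and the size of its terms are obtained separately, from descriptions of the coefficients of Gevrey series and of entire functions of exponential growth. The sums are compared by means of inversion formulas.

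Our observation is that the two radii can be added. On a path of radius $1+N+\rho(\xi)/r$ the factorial disappears simply because $N!\le |u|^N$. The resulting bound, Proposition \ref{borel}, holds for all $N$ and all $\xi$, with no cases and no minimization. It applies to the terms of the series as well as to its remainders, so it also replaces the arguments on coefficients. Finally, the sums agree by uniqueness, and no inversion theorem on sectors is needed. Beyond basic complex analysis we use only the integrals of Euler and Hankel for $\Gamma$ and, for uniqueness, Watson's lemma in one variable. We quote no result on monomial asymptotics, nor the Borel-Laplace theorem in one variable.

The idea of transforming the remainders, with a radius proportional to $N$, comes from the classical proof of the theorem of Watson and Nevanlinna, see \cite{Sokal} and \cite{Balser00}. It is also the plan of \cite{CM}, from which we keep, in shorter form, the estimate of the Laplace integral and inequality (\ref{remainder}).

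Section \ref{summability} fixes the definitions, Section \ref{transforms} gives one estimate for each transform, and Section \ref{methods} deduces the theorem. Sections \ref{application} and \ref{further}, which the proof does not need, treat quasi-homogeneous polynomials and vanishing weights. Numbered references to \cite{CM} follow its arXiv version.

\section{Summability in a monomial}\label{summability}

We fix a complex Banach space $E$, positive integers $p,q$, a number $k>0$ and a direction $d\in\R$. We write $x=(x_1,x_2)$ and $t=t(x)=x_1^px_2^q$. All maps take values in $E$, all polydiscs are centered at the origin, and $0\in\N$.

A series $\hat f=\sum_{\beta\in\N^2}a_\beta x^\beta\in E[[x]]$ has a unique expression $\hat f=\sum_{n\geq0} f_nt^n$ in which no monomial of any $f_n$ is divisible by $t$. It is \textit{$1/k$-Gevrey in $t$} if the $f_n$ converge on a common polydisc and satisfy there, for some $C,A>0$,
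\begin{equation}\label{gevrey}
\|f_n\|\le CA^n\,n!^{1/k},\qquad n\in\N.
\end{equation}

To describe monomial sectors we put
$$\vartheta(x)=k\,(\arg t(x)-d),\qquad S(\eta)=\{x\in\C^2 : t(x)\neq0,\ |\vartheta(x)|<\eta\}.$$
Thus $S(\eta)$ is the unbounded sector in $t$ with bisecting direction $d$ and opening $2\eta/k$. Its points are taken together with a determination of $\arg t$, which matters only when the opening exceeds $2\pi$.

\begin{defi}\label{def sum}
A $1/k$-Gevrey series $\hat f$ is \textit{$k$-summable in $t$ in direction $d$}, with \textit{$k$-sum} $f$, if there are $\eta>\pi/2$, a polydisc $D$ and constants $C',A'>0$ such that $f$ is holomorphic on $S(\eta)\cap D$ and satisfies there
\begin{equation}\label{asymptotic}
\Big\|f-\sum_{n<N}f_nt^n\Big\|\le C'A'^N\,N!^{1/k}\,|t|^N,\qquad N\in\N.
\end{equation}
\end{defi}

In \cite{CMS,CM} the estimate is required on each proper subsector. This gives the same notion, since $\eta$ and $D$ may be decreased. As usual, we identify two sums that agree after such a decrease; by the identity theorem nothing is lost.

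Given $0<s<1$, let $\a=\big(\frac{s}{pk},\frac{1-s}{qk}\big)$. For $u$ in the Riemann surface of the logarithm and $r>0$ we set
$$u\cdot x=(u^{\a_1}x_1,u^{\a_2}x_2),\qquad \rho(x)=\max_j|x_j|^{1/\a_j},\qquad \Delta_r=\{x:\rho(x)<r\}.$$
The polydiscs $\Delta_r$ form a basis of neighborhoods of the origin. Since $p\a_1+q\a_2=1/k$, we have
\begin{equation}\label{homogeneity}
t(u\cdot x)=u^{1/k}t(x),\qquad \vartheta(u\cdot x)=\vartheta(x)+\arg u,\qquad \rho(u\cdot x)=|u|\,\rho(x).
\end{equation}

We recall Watson's lemma \cite[Sec.~4.7]{Balser00}: \textit{if $F$ is holomorphic on a sector of opening greater than $\pi/k$ with vertex $0$, and there are $K,L>0$ with $\|F(z)\|\le KL^NN!^{1/k}|z|^N$ on that sector for all $N\in\N$, then $F=0$.}

It implies that the $k$-sum is unique. Indeed, let $f$ and $\tilde f$ satisfy (\ref{asymptotic}) on $S(\eta)\cap D$, and let $x$ be a point of this set. By (\ref{homogeneity}), the lemma applies to $F(z)=(f-\tilde f)(z^k\cdot x)$ on the sector $0<|z|<1$, $|\vartheta(x)+k\arg z|<\eta$. Letting $z\to1$ gives $f(x)=\tilde f(x)$.

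\section{Weighted Borel and Laplace transforms}\label{transforms}

In this section $s\in(0,1)$, $\epsilon\in(0,\pi/2)$ and $r>0$ are fixed. We absorb the factor $t^k$ into the transforms, so that in the notation of \cite{CM} ours are $\B h=\B_{\a}(t^kh)$ and $\Lap\psi=t^{-k}\Lap_{\a}(\psi)$.

Let $\gamma_R$ be the path that comes from infinity along $\arg u=-\pi/2-\epsilon$, follows the circle $|u|=R$ counterclockwise, and returns to infinity along $\arg u=\pi/2+\epsilon$.

\begin{defi}
The \textit{Borel transform} of $h$ is
$$\B h(\xi)=\frac1{2\pi i}\int_{\gamma_R}h(u^{-1}\cdot\xi)\,e^u\,\frac{du}{u},\qquad R>\rho(\xi)/r.$$
We use it in two situations:
\begin{enumerate}
\item[(a)] $h$ is bounded and holomorphic on $S(\pi/2+2\epsilon)\cap\Delta_r$, and $\xi\in S(\epsilon)$;
\item[(b)] $h$ is bounded and holomorphic on $\Delta_r$, and $\xi\in\C^2$.
\end{enumerate}
\end{defi}

In both, (\ref{homogeneity}) shows that $u^{-1}\cdot\xi$ stays in the domain of $h$. The integral does not depend on $R$, by Cauchy's theorem. It is holomorphic in $\xi$, because $R$ can be kept locally constant and $e^u$ decays exponentially on the two rays.

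In situation (b) the Taylor series $h=\sum c_\beta x^\beta$ converges uniformly on the compact set $\{\rho\le\rho(\xi)/R\}$, so it can be integrated term by term. Hankel's formula $\frac1{2\pi i}\int_{\gamma_R}u^{-1-\lambda}e^udu=1/\Gamma(1+\lambda)$ gives
\begin{equation}\label{termwise}
\B h(\xi)=\sum_\beta\frac{c_\beta\,\xi^\beta}{\Gamma(1+\langle\a,\beta\rangle)},\qquad \xi\in\C^2,
\end{equation}
where $\langle\a,\beta\rangle=\sum_j\a_j\beta_j$. In particular, this entire map does not depend on $\epsilon$ or $r$.

\begin{prop}\label{borel}
Let $N\in\N$ and $c=e+1/\sin\epsilon$. In either situation, if $\|h\|\le N!^{1/k}|t|^N$ on the domain of $h$, then
$$\|\B h(\xi)\|\le c\,e^N\,|t(\xi)|^N\,e^{\rho(\xi)/r}.$$
\end{prop}

\begin{proof}
Take $R=1+N+\rho(\xi)/r$. On $\gamma_R$ we have $|u|^N\ge N!$, and therefore
$$\|h(u^{-1}\cdot\xi)\|\le\big(N!/|u|^N\big)^{1/k}|t(\xi)|^N\le|t(\xi)|^N.$$
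Since $R\geq 1$, the arc and the two rays give
\[
\frac1{2\pi}\int_{\gamma_R}|e^u|\,\frac{|du|}{|u|}\le e^R+\frac1\pi\int_R^\infty e^{-v\sin\epsilon}dv\le c\,e^{R-1}.\qedhere
\]
\end{proof}

\begin{defi}
The \textit{Laplace transform} of a map $\psi$ holomorphic on $S(2\epsilon)$ is
$$\Lap\psi(x)=\int_0^{e^{i\theta}\infty}\psi(u\cdot x)\,e^{-u}\,du,$$
where $\theta$ is \textit{admissible} for $x$, that is, $|\theta|<\pi/2-\epsilon$ and $|\vartheta(x)+\theta|<2\epsilon$.
\end{defi}

For $x\in S(\pi/2+\epsilon)$ the admissible directions form a nonempty open interval.

\begin{prop}\label{laplace}
Let $N\in\N$, $M\geq 1/r$, $\delta=\frac13\sin\epsilon$ and $W=S(\pi/2+\epsilon)\cap\Delta_{\delta/M}$.
\begin{enumerate}
\item If $\|\psi\|\le|t|^Ne^{M\rho}$ on $S(2\epsilon)$, then $\Lap\psi$ is well defined and holomorphic on $W$, and there
$$\|\Lap\psi\|\le\delta^{-1}(k\delta)^{-N/k}\,N!^{1/k}\,|t|^N.$$
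\item If $h$ is bounded and holomorphic on $\Delta_r$, then $\Lap\B h=h$ on $W$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $x\in W$ and let $\arg u$ be admissible. Then $\operatorname{Re}u\ge3\delta|u|$ and $M\rho(u\cdot x)\le\delta|u|$. Using $v^N\le N!\,e^v$ with $v=k\delta|u|$, we get
$$\|\psi(u\cdot x)e^{-u}\|\le|t(x)|^N|u|^{N/k}e^{-2\delta|u|}\le(k\delta)^{-N/k}N!^{1/k}|t(x)|^Ne^{-\delta|u|}.$$
Integration gives the bound, and Cauchy's theorem gives independence of $\theta$. A direction admissible for $x$ is admissible for nearby points, so $\Lap\psi$ is holomorphic.

(2) Integrate (\ref{termwise}) term by term, using Euler's formula $\int_0^{e^{i\theta}\infty}u^\lambda e^{-u}du=\Gamma(1+\lambda)$. This is allowed because the integrals of the norms add up to $\sum\|c_\beta x^\beta\|(\cos\theta)^{-1-\langle\a,\beta\rangle}$, which is finite since $\rho(x)/\cos\theta<1/(3M)<r$.
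\end{proof}

\section{Equivalence of the summation methods}\label{methods}

Let $\hat f=\sum a_\beta x^\beta=\sum f_nt^n$ be $1/k$-Gevrey in $t$ and let $0<s<1$. The formal Borel transform of $\hat f$ is
$$\hat\varphi_s=\sum_\beta\frac{a_\beta\,\xi^\beta}{\Gamma(1+\langle\a,\beta\rangle)}.$$
Step 1 below shows that it converges near the origin.

\begin{defi}\label{def borel sum}
The series $\hat f$ is \textit{$k$-$(s,1-s)$-Borel summable in direction $d$} if, for some $\epsilon\in(0,\pi/2)$, there is a holomorphic map $\varphi_s$ on $S(2\epsilon)$ that equals the sum of $\hat\varphi_s$ near the origin and satisfies, for some $K,M>0$,
\begin{equation}\label{growth}
\|\varphi_s\|\le Ke^{M\rho}\quad\text{on }S(2\epsilon).
\end{equation}
Its \textit{Borel sum} is then $\Lap\varphi_s$.
\end{defi}

This is equivalent to \cite[Def.~4.1]{CM}. There the growth is required on each proper subsector, and is measured by $|\xi_1|^{pk/s}+|\xi_2|^{qk/(1-s)}$, which lies between $\rho(\xi)$ and $2\rho(\xi)$. We compare Definitions \ref{def sum} and \ref{def borel sum} in three steps.

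\medskip

\textit{Step 1. The terms.} Choose $r$ such that (\ref{gevrey}) holds on $\Delta_r$. Put $g_n=\B(f_nt^n)$ and $y(\xi)=2eA|t(\xi)|$. By Proposition \ref{borel} in situation (b),
\begin{equation}\label{terms}
\|g_n\|\le cC\,2^{-n}y^n\,e^{\rho/r}\quad\text{on }\C^2,\qquad n\in\N.
\end{equation}
Hence $g=\sum g_n$ converges locally uniformly on the open neighborhood $U=\{y<2\}$ of the origin. By (\ref{termwise}) the Taylor series of $g$ is $\hat\varphi_s$, which is therefore convergent.

\medskip

\textit{Step 2. A $k$-summable series is Borel summable.} Let $f$ be the $k$-sum. For small $\epsilon>0$ and $r'\le r$, estimate (\ref{asymptotic}) holds on $S(\pi/2+2\epsilon)\cap\Delta_{r'}$. Applying Proposition \ref{borel} in situation (a) to the remainders $f-\sum_{n<N}f_nt^n$, we find $c'>0$ such that
$$\Big\|\B f-\sum_{n<N}g_n\Big\|\le c'C'\,(eA'|t|)^N\,e^{\rho/r'}\quad\text{on }S(\epsilon),\qquad N\in\N.$$
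The case $N=0$ is the required growth of $\B f$. Letting $N\to\infty$ gives $\B f=g$ at the points of $S(\epsilon)\cap U$ where $eA'|t|<1$. So $\varphi_s=\B f$ satisfies Definition \ref{def borel sum}.

\medskip

\textit{Step 3. A Borel sum is a $k$-sum.} Let $\varphi_s$ be as in Definition \ref{def borel sum}, and enlarge the constants so that $K\ge cC$ and $M\ge1/r$. We have $\varphi_s=g$ on all of $S(2\epsilon)\cap U$. Indeed, for $\xi$ in this set the map $v\mapsto(\varphi_s-g)(v\cdot\xi)$ is real analytic on $(0,1]$ and vanishes for small $v$. It follows that
\begin{equation}\label{remainder}
\Big\|\varphi_s-\sum_{n<N}g_n\Big\|\le3K\,y^N\,e^{M\rho}\quad\text{on }S(2\epsilon),\qquad N\in\N.
\end{equation}
Where $y\le1$, the difference is $\sum_{n\ge N}g_n$, and we use (\ref{terms}) and $\sum_{n\ge N}2^{-n}y^n\le2y^N$. Where $y>1$, we use (\ref{growth}), (\ref{terms}) and $1+\sum_{n<N}2^{-n}y^n\le3y^N$.

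Now apply Proposition \ref{laplace}. Part (2) gives $\Lap g_n=f_nt^n$, and part (1) turns (\ref{remainder}) into
$$\Big\|\Lap\varphi_s-\sum_{n<N}f_nt^n\Big\|\le\frac{3K}{\delta}\Big(\frac{2eA}{(k\delta)^{1/k}}\Big)^N N!^{1/k}\,|t|^N\quad\text{on }S(\pi/2+\epsilon)\cap\Delta_{\delta/M}.$$
This is (\ref{asymptotic}) for $f=\Lap\varphi_s$.

\medskip

Since $s$ was arbitrary, we have obtained the result of \cite[Thm.~4.1]{CM}.

\begin{teor}\label{main}
For a series $\hat f$ that is $1/k$-Gevrey in $x_1^px_2^q$ and a direction $d$, the following are equivalent:
\begin{enumerate}
\item $\hat f$ is $k$-summable in $x_1^px_2^q$ in direction $d$;
\item $\hat f$ is $k$-$(s,1-s)$-Borel summable in direction $d$ for some $s\in(0,1)$;
\item $\hat f$ is $k$-$(s,1-s)$-Borel summable in direction $d$ for every $s\in(0,1)$.
\end{enumerate}
When they hold, every Borel sum equals the $k$-sum.
\end{teor}

\begin{proof}
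Step 2 shows that (1) implies (3), and (3) trivially implies (2). Step 3 shows that (2) implies (1) and that every Borel sum is a $k$-sum. The $k$-sum is unique, as we saw in Section \ref{summability}.
\end{proof}

\section{Application to quasi-homogeneous polynomials}\label{application}

Mozo-Fern\'andez and Sch\"afke \cite{MS} defined summability with respect to an analytic germ $P$. It can be expressed by estimates of the form (\ref{asymptotic}), with $t=P(x)$ and with coefficients $f_n$ obtained by a generalized Weierstrass division. In the introduction of \cite{Carrillo} it is asked whether the integral methods extend to that setting. The proof above gives such an extension when $P$ is quasi-homogeneous.

Let $P\neq0$ be a polynomial in $x=(x_1,\dots,x_m)$. We call $\a\in\R_{>0}^m$ a \textit{weight} for $P$ if $\langle\a,\beta\rangle=1/k$ for every monomial $x^\beta$ of $P$. The weights for $x_1^px_2^q$ are the vectors used so far, while the cusp $x_1^2-x_2^3$ has the single weight $\big(\frac1{2k},\frac1{3k}\big)$. We define $u\cdot x$ and $\rho$ as before, now with $m$ coordinates, and read Definitions \ref{def sum} and \ref{def borel sum} with $t=P(x)$.

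\begin{teor}\label{quasi}
Suppose that $P$ has a weight. Let $\hat f=\sum f_nP^n$, where the $f_n$ are holomorphic on a common polydisc and satisfy (\ref{gevrey}) there. Then $\hat f$ is $k$-summable in $P$ in direction $d$ if and only if it is Borel summable in direction $d$ for some weight, and if and only if it is so for every weight. All the sums are equal.
\end{teor}

\begin{proof}
The rules (\ref{homogeneity}) hold for each weight, and $P(0)=0$. The arguments of Sections \ref{summability} to \ref{methods} use no other property of the polynomial $t$. Nor do they use the number of variables or the condition on the monomials of the $f_n$. Hence they apply word for word.
\end{proof}

\section{Further developments}\label{further}

Weights with some zero entries, which are allowed for monomials in \cite{Carrillo}, need only a change of domains. In the definition of $\rho$ one takes the maximum over the indices with $\a_j>0$, and every domain is intersected with the set where $|x_j|<r_0$ for the remaining indices. This set is invariant under $x\mapsto u\cdot x$, so the estimates are unchanged. One takes $r_0$ small enough that, in Step 3, the points $v\cdot\xi$ with $v$ small lie in the polydisc where $\varphi_s$ is known to equal $g$.

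For a general analytic germ there is no action satisfying (\ref{homogeneity}), and our argument does not address that part of the question in \cite{Carrillo}.

\begin{thebibliography}{99}

\bibitem{Balser00} W. Balser, \textit{Formal power series and linear systems of meromorphic ordinary differential equations}, Universitext, Springer, New York, 2000.

\bibitem{Balser05} W. Balser, \textit{Summability of power series in several variables, with applications to singular perturbation problems and partial differential equations}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{14} (2005), 593--608.

\bibitem{BalserMozo} W. Balser and J. Mozo-Fern\'andez, \textit{Multisummability of formal solutions of singular perturbation problems}, J. Differential Equations \textbf{183} (2002), 526--545.

\bibitem{CMS} M. Canalis-Durand, J. Mozo-Fern\'andez and R. Sch\"afke, \textit{Monomial summability and doubly singular differential equations}, J. Differential Equations \textbf{233} (2007), 485--511.

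\bibitem{Thesis} S. A. Carrillo, \textit{Monomial multisummability through Borel-Laplace transforms. Applications to singularly perturbed differential equations and Pfaffian systems}, Ph.D. thesis, Universidad de Valladolid, 2016.

\bibitem{Carrillo} S. A. Carrillo, \textit{Summability in a monomial for some classes of singularly perturbed partial differential equations}, Publ. Mat. \textbf{65} (2021), 83--127; arXiv:1803.06719.

\bibitem{CM} S. A. Carrillo and J. Mozo-Fern\'andez, \textit{An extension of Borel-Laplace methods and monomial summability}, J. Math. Anal. Appl. \textbf{457} (2018), 461--477; arXiv:1609.07893.

\bibitem{MS} J. Mozo-Fern\'andez and R. Sch\"afke, \textit{Asymptotic expansions and summability with respect to an analytic germ}, Publ. Mat. \textbf{63} (2019), 3--79; arXiv:1610.01916.

\bibitem{Sanz} J. Sanz, \textit{Summability in a direction of formal power series in several variables}, Asymptot. Anal. \textbf{29} (2002), 115--141.

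\bibitem{Sokal} A. D. Sokal, \textit{An improvement of Watson's theorem on Borel summability}, J. Math. Phys. \textbf{21} (1980), 261--263.

\end{thebibliography}

\end{document}
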